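# A short proof of the Hellus–Hartshorne–Polini criterion for set-theoretic complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartshorne and Polini, following Hellus, proved that a regular sequence $x_1,\dots,x_r\in I$ generates $I$ up to radical if and only if it is coregular on $H^r_I(A)$ and the higher local cohomology vanishes. We obtain both implications by evaluating one elementary Tor formula on suitable modules. The key is that the only obstruction to $\sqrt I=\sqrt J$, where $J=(x_1,\dots,x_r)$, lies in $H^1_I(I/J)$, and coregularity kills this group directly. We also give short proofs of Hartshorne and Polini's theorems on three equations and on quasi-cyclic modules.

## 1. The theorem

Throughout, $A$ is a Noetherian local ring or a standard graded algebra over a field, $\mathfrak m$ is its maximal (homogeneous) ideal, and $I\subseteq\mathfrak m$ is an ideal. In the graded case, ideals and sequences are homogeneous.

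For a module $M$ supported in $V(I)$ and elements $x_1,\dots,x_s\in I$, put
$$M_0=M,\qquad M_j=0:_M(x_1,\dots,x_j).$$
The sequence is *coregular* on $M$ if $M\ne0$ and $x_{j+1}M_j=M_j$ for $0\le j<s$. The *codepth* of $M$ is the supremum of the lengths of such sequences.

**Theorem 1** (Hellus; Hartshorne–Polini [HP, Theorem 3.1]). *Let $x_1,\dots,x_r\in I$ be an $A$-regular sequence. Put $J=(x_1,\dots,x_r)$ and $M=H^r_I(A)$. The following are equivalent:*

*(i) $\sqrt I=\sqrt J$.*

*(ii) $H^i_I(A)=0$ for all $i>r$, and $x_1,\dots,x_r$ is coregular on $M$.*

### Previous proofs

I know of two proofs.

Hellus stated the criterion for local rings, in terms of regular sequences on the Matlis dual of $M$. His argument is sketched in [H1, §0] and written out in [H2, 1.1.2–1.1.4]. It runs an induction through the rings $A/(x_1,\dots,x_j)$ in each direction. To finish, it uses two further results. The first transfers vanishing of local cohomology from a ring to its prime quotients. The second says that $H^i_I(A/\mathfrak p)\ne0$ for some $i>0$ whenever $I\not\subseteq\mathfrak p$.

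Hartshorne and Polini removed Matlis duality and included the graded case. For (i)⇒(ii), they first characterize coregular sequences by Koszul cohomology [HP, Theorem 2.6], and then compute that cohomology with an injective resolution. For (ii)⇒(i), they keep the induction through quotient rings. They finish with [HP, Lemma 3.2], which rests on the nonvanishing of local cohomology at the depth.

### What is new

Both proofs of (ii)⇒(i) show that all the higher local cohomology of $A/J$ vanishes, and then appeal to a nonvanishing theorem. We look instead at the single group $H^1_I(I/J)$. Its vanishing lets us lift $1\in A/I$ to an $I$-torsion element of $A/J$, which gives (i) at once. The formula that computes this group also gives (i)⇒(ii).

The proof therefore needs no nonvanishing theorem, no Koszul criterion for coregularity, and no injective resolutions or Matlis duality. Neither (i) nor (ii) has to be carried through successive quotient rings.

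It also proves more. In (ii)⇒(i), the sequence need not be assumed regular: it is enough that $H^i_I(A)=0$ for $i<r$. (Hellus mentions this hypothesis in [H1, §0], but his sketch takes the sequence to be regular.)

Two ingredients are known. Lemma 2 below is [HS, Theorem 3.1(a)], where it is proved by a spectral sequence; we include a direct proof. The dimension shift (2) is the Tor analogue of Rees's classical argument for regular sequences [BH, Lemma 1.2.4].

## 2. The proof

We use three textbook facts, all of which are also used in [HP].

**(a)** If $f_1,\dots,f_n$ generate $I$ up to radical, then $H^i_I(N)=H^i(C\otimes N)$ for every module $N$, where $C$ is the Čech complex
$$0\to A\to\bigoplus_k A_{f_k}\to\cdots\to A_{f_1\cdots f_n}\to0.$$
Its terms are flat and lie in degrees $0,\dots,n$ [BS, §5.1].

**(b)** If $I$ contains an $A$-regular sequence of length $r$, then $H^i_I(A)=0$ for $i<r$. This is the easy half of [BS, 6.2.7]: by induction on $r$, the first element of the sequence acts injectively on these $I$-torsion modules.

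**(c)** The Koszul complex of a regular sequence is a free resolution of the quotient by that sequence [BH, 1.6.14].

We set $\operatorname{Tor}_j=0$ for $j<0$.

**Lemma 2.** *Suppose $H^i_I(A)=0$ for $i\ne r$, and put $M=H^r_I(A)$. Then for every module $N$ and every integer $j$,*
$$\operatorname{Tor}_j^A(M,N)\cong H^{r-j}_I(N).\tag{1}$$

*Proof.* Let $Z^i=\ker(C^i\to C^{i+1})$. For $i\ge r$ the sequences
$$0\to Z^i\to C^i\to Z^{i+1}\to0$$
are exact. Since $Z^i=0$ for large $i$, descending induction shows that these $Z^i$ are flat. Hence the sequences stay exact after tensoring with $N$. So $C\otimes N$ has the same cohomology as $F\otimes N$, where
$$F:\quad 0\to C^0\to\cdots\to C^{r-1}\to Z^r\to0.$$
By hypothesis, $F$ is a flat resolution of $M$. ∎

In particular, $\operatorname{Tor}_r(M,A/I)\cong A/I$, so $M\neq0$.

### Proof of Theorem 1

**(i)⇒(ii).** Take the Čech complex on $x_1,\dots,x_r$. It shows that $H^i_I(A)=0$ for $i>r$, so Lemma 2 applies by (b). For $0\le j<r$, put $B=A/(x_1,\dots,x_j)$. The top Koszul homology of $x_1,\dots,x_j$ on $M$ is $M_j$, so (c) and (1) give
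$$M_j\cong\operatorname{Tor}_j(M,B)\cong H^{r-j}_I(B).$$
Since $x_1,\dots,x_j$ kill $B$, the complex $C\otimes B$ ends in degree $r-j$ with the term $B_{x_{j+1}\cdots x_r}$. Thus $M_j$ is a quotient of a module on which $x_{j+1}$ is invertible, and $x_{j+1}M_j=M_j$.

**(ii)⇒(i).** Lemma 2 again applies by (b). Put $N=I/J$. Coregularity says that the sequences
$$0\to M_{j+1}\to M_j\xrightarrow{\,x_{j+1}\,}M_j\to0\qquad(0\le j<r)$$
are exact. Since $x_{j+1}$ kills $N$, it acts as zero on every $\operatorname{Tor}_i(M_j,N)$. The connecting maps in the long exact Tor sequences are therefore injective:
$$H^1_I(N)\cong\operatorname{Tor}_{r-1}(M_0,N)\hookrightarrow\operatorname{Tor}_{r-2}(M_1,N)\hookrightarrow\cdots\hookrightarrow\operatorname{Tor}_{-1}(M_r,N)=0.\tag{2}$$

Thus $H^1_I(I/J)=0$, and so $H^0_I(A/J)\to H^0_I(A/I)=A/I$ is onto. Lifting $1$, we find $u\in I$ and $t\ge1$ with $(1-u)I^t\subseteq J$. The (homogeneous) ideal $J:I^t$ contains $1-u\notin\mathfrak m$, so it is the unit ideal. Hence $I^t\subseteq J\subseteq I$. ∎

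This completes the proof of the main theorem. The remaining sections treat its companions in [HP].

## 3. Sequences that are not assumed regular

The proof of (ii)⇒(i) used regularity only through the vanishing in (b). This directly gives the geometric form of the criterion announced in the introduction of [HP], in which no regular sequence is given.

**Corollary 3.** *Let $A$ be the homogeneous coordinate ring of $\mathbb P^n$, and let $I$ be the ideal of a variety $V$ of codimension $r$. Then $V$ is a set-theoretic complete intersection if and only if $H^i_I(A)=0$ for $i>r$ and $M=H^r_I(A)$ has codepth $r$.*

*Proof.* Since $A$ is Cohen–Macaulay, (b) gives $H^i_I(A)=0$ for $i<r$. If the two conditions hold, the proof of (ii)⇒(i) shows that any coregular sequence of length $r$ cuts out $V$.

Conversely, $r$ forms cutting out $V$ form a regular sequence. Theorem 1 then gives the vanishing and shows that the codepth is at least $r$. A coregular sequence of length $r+1$ would force $\operatorname{Tor}_r(M,A/I)=0$, by the same injections as in (2). This contradicts (1). ∎

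The same obstruction group handles any number of equations. Write $H_j(\underline x;M)$ for Koszul homology.

**Theorem 4.** *Suppose $H^i_I(A)=0$ for $i\ne r$, and put $M=H^r_I(A)$. Let $\underline x=x_1,\dots,x_s$ be any elements of $I$, generating the ideal $J$. Then $\sqrt I=\sqrt J$ if and only if $H_j(\underline x;M)=0$ for all $j<r$.*

By (b) and the self-duality $H^i(\underline x;M)\cong H_{s-i}(\underline x;M)$, the case $r=2$, $s=3$ contains [HP, Theorem 6.2].

*Proof.* Let $K$ be the Koszul complex of $\underline x$, placed in cohomological degrees $-s,\dots,0$. It is a bounded complex of free modules. Tensoring with it therefore preserves the quasi-isomorphisms $C\leftarrow F\to M[-r]$ from Lemma 2, and
$$H_j(\underline x;M)\cong H^{r-j}(K\otimes C).$$
So the stated vanishing means that $K\otimes C$ is exact in positive degrees.

Suppose $\sqrt I=\sqrt J$. Then $\underline x$ generates the unit ideal in each localization occurring in $C^i$ for $i>0$, so $K\otimes C^i$ is exact. Hence $K\otimes C$ has the same cohomology as $K\otimes C^0=K$, which is zero in positive degrees.

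Conversely, suppose $K\otimes C$ is exact in positive degrees. It is a bounded complex of flat modules, so, as in Lemma 2, it remains exact in those degrees after tensoring with $N=I/J$. The differential of $K\otimes N$ is zero, so $C\otimes N$ is a direct summand of $K\otimes C\otimes N$. Thus $H^1_I(I/J)=0$, and the last paragraph of the proof of Theorem 1 gives $\sqrt I=\sqrt J$. ∎

## 4. Quasi-cyclic modules

A module is *quasi-cyclic* if it is a countable increasing union of cyclic submodules, with homogeneous generators in the graded case. The proof of the next theorem in [HP] uses the permutability of coregular sequences, which is deduced there from the Koszul criterion. Neither is needed.

**Theorem 5** ([HP, Theorem 4.5]). *A countably generated module $M$ supported in $V(I)$ and of codepth at least $2$ is quasi-cyclic.*

*Proof.* Let $x,y\in I$ be coregular on $M$. The exact sequences
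$$0\to(0:_Mx)\to(0:_Mx^{a+1})\xrightarrow{\,x\,}(0:_Mx^a)\to0$$
show by induction that $y$ acts surjectively on every $0:_Mx^a$.

Given $m,n\in M$, choose any $a,b\geq1$ with $x^am=y^bn=0$, and write $n=x^au$. The element $m-y^bu$ is killed by $x^a$, so it equals $y^bv$ for some $v$ with $x^av=0$. Then $\alpha=u+v$ satisfies
$$x^a\alpha=n,\qquad y^b\alpha=m.\tag{3}$$
So any two elements lie in a cyclic submodule. Absorbing the generators of $M$ one at a time proves the theorem in the local case.

In the graded case we must also make $\alpha$ homogeneous. Put $d=\deg x\cdot\deg y$. We first check that $M$ is generated in degrees divisible by $d$. Given a homogeneous $m$, write $m=x^dm'$ with $m'$ homogeneous, and choose $0\le c<d$ with $c\equiv\deg m\pmod d$. Since $A$ is standard graded, $x^d\in A_c\cdot A_{d\deg x-c}$. So $m$ is an $A$-linear combination of elements of degree $\deg m-c$.

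Now let $m,n$ have degrees divisible by $d$. For large $t$ we can choose $a,b$ as above with
$$\deg n-a\deg x=\deg m-b\deg y=-td.$$
The component of $\alpha$ of degree $-td$ still satisfies (3). Its degree is again divisible by $d$, so the same iteration applies. ∎
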